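\documentclass[10pt,a4paper,reqno]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainresult}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\ii}{\mathrm i}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\Spin}{\operatorname{Spin}}
\title{\Large Closed $G_2$-structures with fixed metric:\\ short proofs from the square of a spinor}
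\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Pindiprolu showed that on a compact seven-manifold the closed $G_2$-structures with a given metric, orientation and spin structure form an intersection of quadrics in the projectivized Dirac kernel. We derive this theorem from a single Clifford identity, proved in a few lines, without using intrinsic torsion or the decomposition of forms under $G_2$. The identity also shows that one of his two constraints is redundant: a harmonic spinor whose three-form is closed automatically has constant length. The same algebra gives his two companion results, on compactness and on almost-abelian Lie algebras. The latter reduces to finding the kernel of a trace-free skew-Hermitian $4\times4$ matrix.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and main results}
A three-form on a seven-manifold $M$ is positive, or a $G_2$-structure, if at every point it is linearly equivalent to
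\[
 \varphi_\star=e^{127}+e^{347}+e^{567}+e^{135}-e^{146}-e^{236}-e^{245}.
\]
Since the stabilizer $G_2$ of $\varphi_\star$ lies in $SO(7)$, such a form induces a metric and an orientation. Given a smooth metric $g$ and an orientation $o$, let $\Pcal(g,o)$ be the set of positive forms inducing them. We call these forms compatible, and we write $\Ccal(g,o)$ for the closed ones, with the $C^\infty$ topology. The torsion-free members of $\Ccal(g,o)$ were studied by Grigorian \cite{Grigorian} and Lin \cite{Lin}, and the whole space by Pindiprolu \cite{P}.

Our main purpose is a simpler proof of the algebraic description of $\Ccal(g,o)$, which is Theorem~1 of \cite{P}. That proof is complete by the end of Subsection~\ref{sec:quadrics}. The rest of the paper applies the same algebra to the other two results in the introduction of \cite{P}, whose numbering we keep.

\subsection{The compact fibre}
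Let $M$ be compact and connected, without boundary. For a spin structure $\sigma$, let $S_\sigma$ be the real spinor bundle of rank eight. We use the conventions of \cite{P}: $XY+YX=-2g(X,Y)$, vectors act skew-adjointly, and $e_1\cdots e_7=\Id$ in an oriented orthonormal frame. A form acts on spinors by letting $e^{i_1\cdots i_k}$, with distinct indices, act as $e_{i_1}\cdots e_{i_k}$. Put
\[
 D=\sum_ie_i\nabla_i,\qquad \Hcal_\sigma=\ker D,\qquad
 \Phi(s)=-\sum_{i<j<k}\langle e_ie_je_ks,s\rangle\,e^{ijk}.
\]
The sector $\Ccal_\sigma(g,o)$ is the set of forms in $\Ccal(g,o)$ that induce $\sigma$. The symbol $\av$ denotes the mean value over $(M,g)$, and $\PP$ always denotes real projectivization.

\begin{mainresult}\label{main:quadrics}
Let $n=\dim\Hcal_\sigma$ and $Z_\sigma=\{[s]\in\PP(\Hcal_\sigma):d\Phi(s)=0\}$.
\begin{enumerate}
\item Every $[s]\in Z_\sigma$ satisfies $|s|^2=\av(|s|^2)$.
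\item The map $[s]\mapsto\Phi(s)/\av(|s|^2)$ is a homeomorphism from $Z_\sigma$ onto $\Ccal_\sigma(g,o)$.
\item The set $Z_\sigma$ is empty when $n=0$. Otherwise it is the common zero set in $\RP^{n-1}$ of at most $n(n+1)/2$ real quadratic forms, and so has dimension at most $n-1$.
\item The space $\Ccal(g,o)$ is the disjoint union of finitely many sectors. It is compact, and its connected components are finite in number.
\end{enumerate}
\end{mainresult}

In \cite{P} the equation $|s|^2=\av(|s|^2)$ is part of the definition of $Z_\sigma$. Assertion 1 shows that the two definitions agree, so Theorem~\ref{main:quadrics} contains the original statement.

The substance of the theorem is that a closed form has a harmonic spinor. This is due to Agricola--Chiossi--Friedrich--H\"oll \cite[Theorem~4.6]{ACFH}; see also \cite[Corollary~9.5]{Grigorian}. Those proofs, and the one in \cite{P}, go through the torsion tensor $T$. One expresses $\nabla u$ in terms of $T$, finds which $G_2$-components of $T$ contribute to $Du$, and uses the Fern\'andez--Gray classification \cite{FG} to see that these vanish when $d\varphi=0$. We replace all of this by the formula
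\begin{equation}\label{eq:key}
 -\tfrac14\,d\Phi(s)\cdot s=|s|^2Ds+\langle Ds,s\rangle\,s+\tfrac12\,d|s|^2\cdot s,
\end{equation}
which holds for every spinor field and needs only the Clifford relations. Its last term gives assertion 1. The formal steps that finish the proof, a dimension count and a compact-to-Hausdorff argument, are those of \cite{P}.

The ingredients of \eqref{eq:key} are well known. The expansion of $s\otimes s$ in forms is the Fierz identity; see \cite{Harvey,DH}. Computing the exterior derivative of such a square by left and right Clifford multiplication is a standard technique in generalized geometry, used by Witt \cite{Witt}, Jeschek--Witt \cite{JW} and Gra\~na--Minasian--Petrini--Tomasiello \cite{GMPT}. For a unit spinor, the component of \eqref{eq:key} along $s$ corresponds to the formula for $d\varphi\wedge\varphi$ in Brongers \cite[Lemma~A.1]{Brongers}. We have not found \eqref{eq:key} itself, or assertion 1, in the literature.

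\begin{mainresult}\label{main:compact}
Let $M$ be as above.
\begin{enumerate}
\item Suppose that $\varphi_j\in\Ccal(g_j,o)$ and that $g_j\to g$ in $C^\infty$. Then $(\varphi_j)$ subconverges in $C^\infty$ to a point of $\Ccal(g,o)$. Hence $\varphi\mapsto g_\varphi$ is proper on closed positive forms of orientation $o$, and has closed image.
\item Suppose that $\varphi_j\in\Pcal(g,o)$ and that $d\varphi_j\to0$ in $L^2$. Then $(\varphi_j)$ subconverges strongly in $H^1$ to a point of $\Ccal(g,o)$. Hence $\|d\varphi\|_{L^2}$ is bounded away from zero on $\Pcal(g,o)$ whenever $\Ccal(g,o)$ is empty.
\end{enumerate}
\end{mainresult}

Here the analysis is standard and close to that of \cite{P}. Formula \eqref{eq:key} replaces the torsion estimate \cite[Lemma~2.12]{P}, and working on balls avoids comparing the spinor bundles of different metrics globally.

\subsection{The invariant fibre}
Let $A$ be an endomorphism of an oriented Euclidean six-space $V$. Let $\mathfrak g_A=V\oplus\R\nu$ be the Lie algebra in which $V$ is abelian and $[\nu,X]=AX$. We take $\nu$ to be a unit normal to $V$, placed last in the orientation. Write $\Ccal_A$ for the closed compatible three-forms on $\mathfrak g_A$, and $\mathscr K_A$ for the identity component of the centralizer of $A$ in $SO(V)$.

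\begin{mainresult}\label{main:invariant}
The space $\Ccal_A$ has $0$, $1$, $2$ or $4$ components. Each is a $\mathscr K_A$-orbit and a linear subspace $\RP^1$, $\RP^3$ or $\RP^7$ of the projective space of compatible forms.
\begin{enumerate}
\item For non-normal $A$, the space $\Ccal_A$ is $\varnothing$, $S^1$ or $S^1\sqcup S^1$, and the last two both occur.
\item For symmetric $A$, it is nonempty exactly when $\tr A=0$ and all eigenspaces have even dimension. It is then $\RP^7$, two copies of $\RP^3$, or four circles, according as the multiplicities are $6$, $4+2$ or $2+2+2$.
\item For normal $A$ and either orientation, it is nonempty exactly when the spectrum can be listed as $\zeta_1,\zeta_2,\zeta_3,\bar\zeta_1,\bar\zeta_2,\bar\zeta_3$ with $\zeta_1+\zeta_2+\zeta_3=0$. It is then given by Table~\ref{tab}. In particular, its components have dimension one or three unless $A=0$. Each component is a principal circle bundle over the product of spaces $SO(2m)/U(m)$ and complex Grassmannians specified in Proposition~\ref{prop:base}.
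\end{enumerate}
\end{mainresult}

\begin{table}[htbp]
\centering
\begin{tabular}{@{}lllc@{}}\toprule
Real members of $(\zeta_1,\zeta_2,\zeta_3)$ & Further condition & $\Ccal_A$ & Row of \cite[Table 1]{P}\\\midrule
all three & all zero & $\RP^7$ & 1\\
all three & exactly two equal & $\RP^3\sqcup\RP^3$ & 2\\
all three & distinct & four circles & 3\\
only $\zeta_3$ & $\zeta_2=\bar\zeta_1$ & $\RP^3$ & 4\\
only $\zeta_3$ & $\zeta_2\ne\bar\zeta_1$ & two circles & 6\\
none & & one circle & 5 and 7\\\bottomrule
\end{tabular}
\caption{Nonempty fibres for normal $A$, up to reordering the $\zeta_k$.}\label{tab}
\end{table}

As in \cite{P}, we start from Freibert's closure criterion \cite{Freibert}, which we reprove. The proof in \cite{P} then uses conjugacy of maximal tori, a quaternionic lemma for non-normal $A$, and a spectral analysis for normal $A$. Spinors enter at the end, in \cite[Corollary~3.8]{P}, where the normal components are recognized as kernels inside eigenspaces of Clifford involutions. We take that idea as the starting point and observe that it does not require normality. Combined with $\mathfrak{so}(6)\cong\mathfrak{su}(4)$, it gives one formula, \eqref{eq:fibre}, for all $A$.

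\section{The compact fibre}
\subsection{The square of a spinor}
We need one classical fact about $G_2$, which underlies the definition of the sectors \cite{Harvey,LM,FKMS}. The group $\Spin(7)$ is transitive on the unit sphere of its spin module $\Delta=\R^8$. For a unit $u\in\Delta$ the form $\Phi(u)$ is compatible, and the stabilizer of $u$ projects isomorphically onto the stabilizer of $\Phi(u)$.

Choose a unit $u_\star$ with $\Phi(u_\star)=\varphi_\star$. The spin structure induced by a compatible form $\varphi$ is the extension to $\Spin(7)$ of its $G_2$-frame bundle, and in this spin structure $u_\star$ defines a global unit spinor $u$ with $\Phi(u)=\varphi$. Conversely, let $u$ be a unit section of $S_\sigma$. The spin frames in which $u$ equals $u_\star$ form a copy of the $G_2$-frame bundle of $\Phi(u)$, so $\Phi(u)$ induces $\sigma$. Thus
\begin{equation}\label{eq:sector}
 \{\varphi\in\Pcal(g,o):\varphi\text{ induces }\sigma\}=\{\Phi(u):u\in\Gamma(S_\sigma),\ |u|=1\}.
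\end{equation}
Nothing in this subsection requires compactness. For a spinor $s$, let $P_s$ be the endomorphism $t\mapsto\langle s,t\rangle s$.

\begin{lemma}[Fierz identity]\label{lem:fierz}
Three-forms act faithfully on $\Delta$, and $\Phi(s)$ acts as $|s|^2\Id-8P_s$.
\end{lemma}
\begin{proof}
The $35$ products $e_I=e_ie_je_k$, $i<j<k$, are symmetric involutions. Each $e_I$, and each $e_Ie_{I'}$ with $I\ne I'$, is up to sign a product of $2$, $3$, $4$ or $6$ distinct generators. Such a product has trace zero because it anticommutes with a generator: take one of its factors if the length is even, and a non-factor if the length is three. Hence $\Id$ and the $e_I$ are orthogonal for the trace form, with square norm $8$. They are therefore a basis of the $36$-dimensional space of symmetric endomorphisms. Expanding $P_s$ in this basis gives
\[
 8P_s=|s|^2\Id+\sum_I\langle e_Is,s\rangle e_I=|s|^2\Id-\Phi(s).\qedhere
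\]
\end{proof}

\begin{proposition}\label{prop:key}
Every smooth spinor field $s$ satisfies \eqref{eq:key}.
\end{proposition}
\begin{proof}
The generator $e_i$ commutes with $e_I$ if $i\in I$ and anticommutes with it otherwise. So for a three-form $\alpha$, the form $e^i\wedge\alpha$ acts as $\frac12[e_i,\alpha]$. Clifford multiplication is parallel and scalars drop out of commutators, so Lemma~\ref{lem:fierz} gives
\[
 d\Phi(s)=\sum_ie^i\wedge\nabla_i\Phi(s)=-4\sum_i[e_i,\nabla_iP_s],\qquad
 (\nabla_iP_s)t=\langle s,t\rangle\nabla_is+\langle\nabla_is,t\rangle s.
\]
Apply this operator to $s$. Since $e_i$ is skew-adjoint, $\langle s,e_is\rangle=0$, and the two terms of the commutator are
\[
 e_i(\nabla_iP_s)s=|s|^2e_i\nabla_is+\langle\nabla_is,s\rangle e_is,\qquad
 -(\nabla_iP_s)e_is=\langle e_i\nabla_is,s\rangle s.
\]
Their sum over $i$ is the right-hand side of \eqref{eq:key}.
\end{proof}

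\begin{corollary}\label{cor:key}
On a connected manifold, a spinor field with $d\Phi(s)=0$ is harmonic if and only if it has constant length.
\end{corollary}
\begin{proof}
If $Ds=0$, then \eqref{eq:key} reads $d|s|^2\cdot s=0$. As $|X\cdot s|=|X|\,|s|$, at each point either $s$ or $d|s|^2$ vanishes. Hence $d|s|^4=0$. Conversely, if $|s|$ is a nonzero constant, then \eqref{eq:key} reads $|s|^2Ds+\langle Ds,s\rangle s=0$. Pairing with $s$ gives $\langle Ds,s\rangle=0$, and then $Ds=0$.
\end{proof}

\subsection{The quadratic model}\label{sec:quadrics}
We use two general facts. On a compact manifold the elliptic operator $D$ has a finite-dimensional kernel of smooth sections \cite[Chapter~III]{LM}. A real algebraic subset of $\R^n$ has finitely many connected components \cite{Whitney}.

\begin{proof}[Proof of Theorem~\ref{main:quadrics}]
Assertion 1 is one direction of Corollary~\ref{cor:key}. It shows that each point of $Z_\sigma$ is represented by a unit spinor $u$, and the map in assertion 2 sends this point to $\Phi(u)$, which lies in $\Ccal_\sigma(g,o)$ by \eqref{eq:sector}. The map is onto by \eqref{eq:sector} and the other direction of Corollary~\ref{cor:key}. If unit spinors $u,v$ have $\Phi(u)=\Phi(v)$, then $P_u=P_v$ by Lemma~\ref{lem:fierz}. So $v=\pm u$, with constant sign as $M$ is connected, and the map is injective.

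If $n=0$, both spaces are empty. Otherwise choose a basis $s_1,\dots,s_n$ of $\Hcal_\sigma$. There are fixed smooth three-forms $\beta_{ij}$ with
\[
 \Phi\Bigl(\sum_ia_is_i\Bigr)=\sum_{i\le j}a_ia_j\beta_{ij}.
\]
The forms $d\beta_{ij}$ span a space of dimension at most $n(n+1)/2$. The coordinates of $\sum a_ia_j\,d\beta_{ij}$ in a basis of this space are quadratic forms in $a$ which define $Z_\sigma$. This proves assertion 3 and shows that $Z_\sigma$ is compact. The displayed formula also shows that our bijection is continuous into the Hausdorff $C^\infty$ topology, so it is a homeomorphism.

Finally, $Z_\sigma$ is the image of a real algebraic subset of $S^{n-1}$, so it has finitely many components. There are at most $|H^1(M;\mathbb Z_2)|<\infty$ spin structures, and each compatible form induces exactly one. This gives assertion 4.
\end{proof}

\subsection{Compactness}
\begin{proof}[Proof of Theorem~\ref{main:compact}]
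For assertion 1, fix a coordinate ball $U$. Applying Gram--Schmidt to the coordinate frame gives oriented $g_j$-orthonormal frames that converge smoothly to a $g$-orthonormal one. Each trivializes the unique spin structure on $U$. By \eqref{eq:sector} and Corollary~\ref{cor:key}, in the $j$th frame we have $\varphi_j=\Phi(u_j)$, where $u_j:U\to\Delta$ has unit length and solves the Dirac equation of $g_j$. These are linear elliptic systems whose coefficients converge smoothly to those of an elliptic system. Interior estimates and $|u_j|=1$ therefore bound every derivative of $u_j$, and hence of $\varphi_j$, on compact subsets of $U$, uniformly in $j$.

Cover $M$ by finitely many such subsets and apply Arzel\`a--Ascoli to the forms. A smooth subsequential limit is closed. In the limiting frames it takes values in the compact orbit $SO(7)\varphi_\star$, so it is compatible with $(g,o)$. Properness and closedness of the image follow because the spaces are metrizable.

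For assertion 2, pass to a subsequence in one spin structure and write $\varphi_j=\Phi(u_j)$ with $|u_j|=1$. By \eqref{eq:key},
\[
 |Du_j|\le\bigl|Du_j+\langle Du_j,u_j\rangle u_j\bigr|=\tfrac14|d\varphi_j\cdot u_j|\le C|d\varphi_j|.
\]
Let $h_j$ be the $L^2$ projection of $u_j$ to $\Hcal_\sigma$. The elliptic estimate on $\Hcal_\sigma^\perp$ gives $\|u_j-h_j\|_{H^1}\le C\|Du_j\|_{L^2}\to0$. The $h_j$ are bounded in a finite-dimensional space, so along a subsequence $u_j\to h$ in $H^1$, where $h\in\Hcal_\sigma$ is smooth and of unit length. If $B$ is the symmetric bilinear map with $B(s,s)=\Phi(s)$, then
\[
 \Phi(u_j)-\Phi(h)=B(u_j+h,u_j-h),\qquad
 \nabla\Phi(u_j)-\nabla\Phi(h)=2B(u_j,\nabla(u_j-h))+2B(u_j-h,\nabla h).
\]
Both tend to zero in $L^2$, since $u_j$, $h$ and $\nabla h$ are uniformly bounded. So $\varphi_j\to\Phi(h)$ in $H^1$, and $d\Phi(h)=0$. The last claim follows by applying this to a minimizing sequence.
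\end{proof}

\section{The invariant fibre}
\subsection{The closure equation on \texorpdfstring{$\C^4$}{C4}}
By transitivity and Lemma~\ref{lem:fierz}, $u\mapsto\Phi(u)$ identifies $\PP(\Delta)$ with the compatible forms on $\mathfrak g_A$. Let $\ii$ act on $\Delta$ as Clifford multiplication by $\nu$, so that $\Delta\cong\C^4$. For $L\in\mathfrak{so}(V)$, let $\widehat L$ be its spin lift, characterized in $\mathfrak{spin}(V)$ by $[\widehat L,X]=LX$. The map $L\mapsto\widehat L$ is the classical isomorphism $\mathfrak{so}(6)\cong\mathfrak{su}(4)$.

Since $G_2$ is transitive on $S^6$, for each unit $u$ there is an oriented orthonormal basis with $e_7=\nu$ in which $\Phi(u)=\varphi_\star$. Thus
\[
 \Phi(u)=\omega\wedge\nu^*+\operatorname{Re}\Omega,\qquad \omega=\langle J_u\,\cdot,\cdot\rangle,
\]
where $J_u$ is an orthogonal complex structure inducing the orientation of $V$, and $\Omega$ is a nonzero $(3,0)$-form. By $SO(V)$-equivariance every such complex structure arises. The term $\omega\wedge\nu^*$ is the part of $\Phi(u)$ that commutes with $\nu$, so by Lemma~\ref{lem:fierz} it acts as $\Id-4(P_u+P_{\ii u})$. Hence $J_u$ and the complex line $\C u$ determine each other, and $[u]\mapsto J_u$ is the Hopf circle bundle $\RP^7\to\mathbb{CP}^3$.

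Write $A=S+K$ with $S$ symmetric and $K$ skew. Then $A$ is normal exactly when $[S,K]=0$. The equivalence of (a) and (b) below is Freibert's criterion \cite{Freibert}, which rests on Hitchin's computation of the stabilizer of $\operatorname{Re}\Omega$ \cite{Hitchin}.

\begin{lemma}\label{lem:closed}
For a unit spinor $u$, the following are equivalent:
\begin{enumerate}
\item[(a)] $d\Phi(u)=0$;
\item[(b)] $A$ commutes with $J_u$ and has complex trace zero;
\item[(c)] $\tr A=0$, $[S,J_u]=0$ and $\widehat Ku=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\theta$ be the natural action of $\mathfrak{gl}(V)$ on forms. The brackets give $d\Phi(u)=\nu^*\wedge\operatorname{Re}\theta(A)\Omega$. Split $A=A'+A''$ into its $J_u$-linear and antilinear parts. Then $\theta(A')\Omega=-(\tr_\C A')\Omega$. The form $\theta(A'')\Omega$ has type $(2,1)$ and takes the value $-\Omega(A''\bar X,Y,Z)$ on $(\bar X,Y,Z)$, for $X,Y,Z$ of type $(1,0)$. So it vanishes only if $A''=0$. The conjugates of these two forms have types $(0,3)$ and $(1,2)$. Hence $\operatorname{Re}\theta(A)\Omega=0$ if and only if (b) holds.

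As $J_u$ is skew, it commutes with $A$ exactly when it commutes with $S$ and $K$. In that case $\tr_\C S=\frac12\tr A$ is real and $\tr_\C K$ is imaginary. So (b) says that $\tr A=0$, $[S,J_u]=0$, and $K$ itself satisfies (b). By the first paragraph and skewness, the last condition means that $\theta(K)$ kills $\operatorname{Re}\Omega$ and $\omega$, that is, $\theta(K)\Phi(u)=0$. By Lemma~\ref{lem:fierz} this reads $[\widehat K,P_u]=0$, which for the skew-adjoint operator $\widehat K$ is equivalent to $\widehat Ku=0$.
\end{proof}

In particular, $\Ccal_A$ is empty unless $\tr A=0$ and the eigenspaces of $S$ have even dimension. \emph{We assume these two conditions from now on.}

For a plane $E\subset V$ with orthonormal basis $e,f$, put $c_E=-ef\nu$. This is a trace-free Hermitian involution of $\Delta$, with two properties. First, $\langle J_ue,f\rangle=\langle c_Eu,u\rangle$, so $J_u$ preserves $E$ if and only if $u$ is an eigenvector of $c_E$. Second, the map $R_E$ with $e\mapsto f\mapsto-e$ and $R_E|_{E^\perp}=0$ has lift $\frac12ef=\frac{\ii}2c_E$. A skew map $L$ preserves $E$ exactly when it commutes with $R_E$, and so exactly when $\widehat L$ commutes with $c_E$.

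If $V=E_1\oplus E_2\oplus E_3$ is an oriented orthogonal splitting, the involutions $c_k=c_{E_k}$ commute, and $c_1c_2c_3=e_1\cdots e_6\nu=\Id$. The four projections $\frac14(\Id\pm c_1)(\Id\pm c_2)$ then have real trace $2$, so the joint eigenspaces are four complex lines.

Now let $W_a$ be the joint eigenspaces of the $c_E$, as $E$ runs over the two-dimensional eigenspaces of $S$. Their complex dimensions are
\begin{equation}\label{eq:dims}
 (4),\quad(2,2),\quad(1,1,1,1)\qquad\text{when $S$ has multiplicities}\qquad 6,\quad4+2,\quad2+2+2.
\end{equation}
In the first case $S=0$. In every case a skew map commutes with $S$ exactly when it preserves each two-dimensional eigenspace. The two properties of $c_E$ therefore give
\begin{equation}\label{eq:commute}
 [J_u,S]=0\iff u\in\bigcup_aW_a,\qquad\quad [L,S]=0\iff\widehat L\text{ preserves every }W_a.
\end{equation}

\begin{theorem}\label{thm:fibre}
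Under the two conditions above,
\begin{equation}\label{eq:fibre}
 \Ccal_A=\bigsqcup_a\PP(N_a),\qquad N_a=W_a\cap\ker\widehat K.
\end{equation}
If $K\ne0$, then $\sum_a\dim_\C N_a\le2$. Every nonempty $\PP(N_a)$ is a $\mathscr K_A$-orbit.
\end{theorem}
\begin{proof}
The formula is Lemma~\ref{lem:closed}(c) combined with \eqref{eq:commute}. A nonzero element of $\mathfrak{su}(4)$ is diagonalizable with trace zero, so it has at least two nonzero eigenvalues. This gives the bound.

Let $N=N_a\ne0$, and let $\mathfrak h\subset\mathfrak{su}(4)$ consist of the maps that preserve $N$ and are scalar on $N^\perp$. The operators $\widehat K$ and $c_E$ are scalar on $N$ and preserve $N^\perp$, so they commute with $\mathfrak h$. Thus $\mathfrak h$ lies in the lift of the Lie algebra of $\mathscr K_A$. It restricts onto $\mathfrak u(N)$ if $N\ne\Delta$, and equals $\mathfrak{su}(4)$ otherwise. In both cases the group it generates is transitive on $\PP(N)$. The connected group $\mathscr K_A$ preserves $\Ccal_A$, and hence preserves this component.
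\end{proof}

\subsection{Reading off the components}
The first statement of Theorem~\ref{main:invariant} follows from Theorem~\ref{thm:fibre} and \eqref{eq:dims}. So does assertion 2, since $N_a=W_a$ when $K=0$.

\begin{proof}[Proof of Theorem~\ref{main:invariant}, assertion 1]
Let $[S,K]\ne0$, so that $S$ and $K$ are nonzero. Suppose that some $N_a$ has complex dimension two. Then we are in the case $(2,2)$ of \eqref{eq:dims}, and $N_a=W_a$. The map $\widehat K$ kills $W_a$ and preserves its orthogonal complement, so $[S,K]=0$ by \eqref{eq:commute}, a contradiction. Hence $\Ccal_A$ consists of at most two circles.

For examples, take $S=\operatorname{diag}(1,1,-1,-1,0,0)$ and unit vectors $w_a\in W_a$, $1\le a\le4$. Let $F_{ab}\in\mathfrak{su}(4)$ send $w_a\mapsto w_b\mapsto-w_a$ and kill the other two vectors. The choice $\widehat K=F_{12}$ has kernel $W_3\oplus W_4$ and gives two circles. The choice $\widehat K=F_{12}+F_{23}$ has kernel $\C(w_1+w_3)\oplus W_4$ and gives one. Neither preserves $W_1$, so in both cases $A$ is non-normal.
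\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:invariant}, assertion 3]
Lemma~\ref{lem:closed}(b) shows that the spectral condition is necessary. Conversely, suppose that it holds for a normal $A$. The real spectral theorem splits $V$ orthogonally into planes $E_k$ with complex structures for which $A|_{E_k}=\zeta_k$. If their sum $J$ has the wrong orientation, replace it by $-J$ and conjugate the $\zeta_k$. Then $J=J_u$ for some $u$, and $\Phi(u)$ is closed.

Orient the $E_k$ by $J$ and write $\zeta_k=x_k+\ii y_k$. Then $S|_{E_k}=x_k$ and $\widehat K=\frac\ii2\sum_ky_kc_k$. Let $\ell_0$ be the complex line on which all $c_k=1$, and let $\ell_k$ be the line on which $c_k=1$ and the other two involutions are $-1$. Since $\sum y_k=0$, the operator $\widehat K$ vanishes on $\ell_0$ and equals $\ii y_k$ on $\ell_k$. Each $W_a$ is a sum of some of these four lines.

If all $y_k$ vanish, assertion 2 gives the first three rows of Table~\ref{tab}. Otherwise at most one vanishes. If none does, then $\ker\widehat K=\ell_0$ and we get one circle. If $y_3=0$, then $\ker\widehat K=\ell_0\oplus\ell_3$. These two lines lie in the same $W_a$ exactly when neither $E_1$ nor $E_2$ is a full eigenspace of $S$. This means $x_1=x_2$, or equivalently $\zeta_2=\bar\zeta_1$. We get $\RP^3$ in that case and two circles otherwise. The circle bundles are described in the next proposition.
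\end{proof}

It remains to express the bases of the Hopf bundles in spectral terms, which we do as in \cite[Theorem~3.5]{P}. For normal $A$, let $V_\lambda$ be the real eigenspaces, of dimension $2m_\lambda$. For each eigenvalue $z$ with $\operatorname{Im}z>0$, let $V_z$ be the invariant subspace, of dimension $2m_z$, on which $A=\operatorname{Re}z+(\operatorname{Im}z)I_z$ for an orthogonal complex structure $I_z$.

\begin{proposition}\label{prop:base}
For normal $A$, the components of $\Ccal_A$ correspond to the choices of an orientation on each $V_\lambda$ and of integers $0\le p_z\le m_z$ that satisfy two conditions. The first is $\sum_z(2p_z-m_z)\operatorname{Im}z=0$. The second is that the chosen orientations and those of the $I_z$ have product equal to $(-1)^{\sum_z(m_z-p_z)}$ times the orientation of $V$. The corresponding component is a principal circle bundle over
\[
 \prod_\lambda SO(2m_\lambda)/U(m_\lambda)\times\prod_z\operatorname{Gr}_{p_z}(\C^{m_z}).
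\]
\end{proposition}
\begin{proof}
An orthogonal complex structure $J$ commutes with $S$ and $K$ exactly when it preserves all these summands and commutes with each $I_z$. It is then arbitrary on $V_\lambda$. On $V_z$ it equals $I_z$ on a complex subspace, say of dimension $p_z$, and $-I_z$ on the orthogonal complement. The displayed products are thus the components of the set of such $J$. The two conditions say that $\tr_\C A=0$ and that $J$ is correctly oriented. By Lemma~\ref{lem:closed}(b), $\Ccal_A$ is the restriction of the Hopf bundle to these components.
\end{proof}

\end{document}
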